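\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathcal F}
\newcommand{\ml}{\mathcal L}
\newcommand{\op}{o_{\pr}(1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumt}{\sum_{t=1}^T}
\allowdisplaybreaks

\begin{document}
\title{\bf\Large A reflection principle for design-based inference\\ from adaptive experiments without variance convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wald inference from an adaptive experiment rests on the assumption that the conditional variance of the estimator stabilizes. Bandit algorithms can violate this assumption when the treatments are hard to tell apart, and the usual repair, adaptive reweighting, changes the estimand when units are not exchangeable. We remove the assumption for two-arm designs whose treatment probabilities depend on the running augmented inverse-propensity-weighted estimate. These include EXP3, Tsallis-INF, and greedy rules. First, we prove that for fixed, arbitrarily nonstationary potential outcomes, each tail of the Wald statistic is asymptotically at most twice the normal tail. Doubling the $p$-value therefore restores validity, and a 95\% interval needs only the critical value 2.24 in place of 1.96. The factor two is the same for every algorithm and exploration rate, and the $\eps$-greedy rule shows that it cannot be lowered. If the design may store one more bit, no fixed critical value works. Second, for designs that run a separate bandit in each of any fixed number of strata, we prove that the critical value 2.72 is valid. Both results follow from new inequalities for self-normalized martingales whose conditional variance is a function of time and their current value.
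\end{abstract}

\section{Introduction}\label{sec:intro}
An adaptive experiment shifts its treatment probabilities toward the arm that appears better. Such experiments often run for weeks or months, and late arrivals need not resemble early ones. The design-based framework suits this situation because it treats the potential outcomes as fixed and relies only on the randomization. The algorithms built for arbitrary outcome sequences, such as EXP3 \citep{auer} and Tsallis-INF \citep{zimmert}, take the same view. They compare arms through running inverse-propensity-weighted (IPW) estimates.

\citet{lizhao} developed the design-based theory of the IPW and augmented IPW (AIPW) estimators under general adaptive designs. Their central assumption, inherited from the martingale central limit theorem \citep{brown}, is \emph{variance convergence}: the accumulated conditional variance must be asymptotically nonrandom. \citet{sengupta} imposed related stability conditions. The assumption can fail in a case of primary interest. When the treatment effect is comparable to its standard error, a bandit's allocation is decided by the same noise that makes up the estimation error \citep{zhang}.

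Existing responses leave this case open. \citet{hadad} and \citet{bibaut} stabilized the variance by reweighting identically distributed units, but \citet{lizhao} showed that reweighting can be biased under time trends. Also for identically distributed units, \citet{leiner} allowed the variance to converge in probability to a random limit, and \citet{saco} stated a normal limit from studentization alone. Theorem~\ref{thm:sharp} below shows that studentization does not give a normal limit for fixed populations. Design-based confidence sequences \citep{ham,liang} protect against arbitrary stopping, and are wider for that reason. For instance, the 95\% normal-mixture boundary \citep{howard} is about 3.0 standard errors at its narrowest, and grows without bound as the realized variance departs from the value for which it was tuned.

We show that, for a broad class of bandits, the failure of variance convergence has a small and exactly computable cost. There are two main contributions.

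\paragraph*{A sharp bound for the Wald statistic.}
We call a two-arm design \emph{score-driven} if its treatment probability is a function of time, covariates, and the running AIPW sum. Under regularity conditions that allow the variance to remain random, the usual Wald statistic $W$ satisfies
\[
\limsup_{T\to\infty}\pr(\pm W\ge x)\le 2\{1-\Phi(x)\}\qquad\text{for all }x>0 .
\]
The analyst keeps the estimator and standard error of \citet{lizhao} and lengthens the 95\% interval by 14\%. The bound is the probability that Brownian motion reaches level $x$ by time one, so we call it a reflection principle. It is sharp at every $x$. The closest earlier result in spirit is due to \citet{proschan}, who computed the worst-case size of the $z$-test after a single data-driven change of sample size. Here the design may change after every unit. For unrestricted designs, the law of the iterated logarithm then pushes the worst-case size to one.

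\paragraph*{A universal bound for stratified designs.}
A contextual bandit with discrete contexts keeps one score for each stratum. For such designs we bound each tail of the pooled Wald statistic by $\exp(-x^2/2)$, whatever the number of strata.

\paragraph*{Notation.}
We write $\I(\cdot)$ for the indicator function, $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $z_p=\Phi^{-1}(p)$. Populations and designs may change with the sample size $T$, and we suppress this dependence. Constants $C$ and $C'$ do not depend on $T$.

\section{Setting}\label{sec:setting}
\subsection{Potential outcomes and estimation}
Units $t=1,\ldots,T$ arrive in order. Unit $t$ has fixed covariates $X_t$ and fixed potential outcomes $Y_t(1)$ and $Y_t(2)$. It receives treatment $Z_t\in\{1,2\}$ and reveals $Y_t=Y_t(Z_t)$. The estimand is
\[
\tau=T^{-1}\sumt\tau_t,\qquad \tau_t=Y_t(2)-Y_t(1).
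\]
The history $H_t$ consists of $X_t$ and the data on earlier units. Put $e_t=\pr(Z_t=2\mid H_t)$, and let $\hat m_t(z)$ be a prediction of $Y_t(z)$ computed from $H_t$. The AIPW estimator is $\hat\tau=T^{-1}\sumt\hat\tau_t$, where
\[
\hat\tau_t=\hat m_t(2)-\hat m_t(1)+\frac{\I(Z_t=2)}{e_t}\{Y_t-\hat m_t(2)\}-\frac{\I(Z_t=1)}{1-e_t}\{Y_t-\hat m_t(1)\}.
\]
The choice $\hat m_t\equiv0$ gives the IPW estimator.

Let $\hat V$ be either of the variance estimators of \citet{lizhao}: the sample variance of the $\hat\tau_t$, or that of the $\hat\tau_t-\hat m_t(2)+\hat m_t(1)$. The Wald statistic is
\[
W=\sqrt T(\hat\tau-\tau)/\hat V^{1/2}.
\]
With residuals $A_t(z)=Y_t(z)-\hat m_t(z)$, direct calculation gives
\begin{gather}
\hat\tau_t-\tau_t=\{\I(Z_t=2)-e_t\}\left\{\frac{A_t(2)}{e_t}+\frac{A_t(1)}{1-e_t}\right\},\label{eq:error}\\
\text{var}(\hat\tau_t\mid H_t)=g(e_t,A_t)^2,\qquad g(e,A)=A(2)\sqrt{\frac{1-e}{e}}+A(1)\sqrt{\frac{e}{1-e}}.\label{eq:g}
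\end{gather}
Variance convergence requires the ratio of $\sumt g(e_t,A_t)^2$ to its expectation to tend to one in probability. We do not assume it.

\subsection{Score-driven randomization}
Define the \emph{score} $D_t=\sum_{s\le t}\hat\tau_s$, with $D_0=0$.

\begin{definition}[Score-driven randomization]\label{def:score}
For each $t$, we have $e_t=f_t(D_{\ell_t})$ for a prespecified function $f_t:\R\to(0,1)$ and a prespecified index $0\le\ell_t<t$. Both may depend on $T$ and on the covariates.
\end{definition}

A fully sequential design has $\ell_t=t-1$. Smaller values of $\ell_t$ describe batched updates or delayed outcomes. The function $f_t$ may change arbitrarily from one unit to the next. In the examples, probabilities are clipped to $[\eps,1-\eps]$.

\begin{example}\label{ex:greedy}
The $\eps$-greedy rule based on the score has $f_t(d)=1-\eps$ for $d\ge0$ and $f_t(d)=\eps$ for $d<0$. Gaussian Thompson sampling applied to the $\hat\tau_t$ with a prespecified variance has $f_t(d)=\Phi(\gamma_td)$ for constants $\gamma_t>0$.
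\end{example}

\begin{example}\label{ex:ftrl}
With learning rate $\gamma_t$, EXP3 has $f_t(d)=1/(1+e^{-\gamma_td})$, and Tsallis-INF takes $f_t(d)$ to be the root $f$ of $(1-f)^{-1/2}-f^{-1/2}=\gamma_td$. More generally, two-arm follow-the-regularized-leader with prespecified strictly convex regularizers has nondecreasing $f_t$. For outcomes in $[0,1]$, the reward-based and loss-based versions of these algorithms correspond to $\hat m_t\equiv0$ and $\hat m_t\equiv1$.
\end{example}

\section{Design-based theory of the Wald statistic}\label{sec:main}
\subsection{Sampling properties}
Condition~\ref{cond:basic} collects the requirements on the outcomes, the amount of exploration, and the outcome model.

\begin{condition}\label{cond:basic}
As $T\to\infty$,
\begin{enumerate}[(i)]
\item $Y_t(z)$ and $\hat m_t(z)$ are uniformly bounded, and $\max_t(t-\ell_t)=o(T)$;
\item $\eps\le f_t\le1-\eps$ for all $t$, where $\eps=\eps_T$ satisfies $T\eps\to\infty$;
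\item there are nonrandom, uniformly bounded $m^*_t(z)$ with $T^{-1}\sumt\E|\hat m_t(z)-m^*_t(z)|\to0$ for $z=1,2$.
\end{enumerate}
\end{condition}

Part (iii) is automatic for the IPW estimator. For the AIPW estimator it permits a misspecified model and any rate of convergence. Write $R_t(z)=Y_t(z)-m_t^*(z)$ and $\|R_t\|^2=R_t(1)^2+R_t(2)^2$. Condition~\ref{cond:rule} asks the allocation rule to be smooth or monotone.

\begin{condition}\label{cond:rule}
One of the following holds.
\begin{enumerate}[(i)]
\item \textbf{Smooth rule:} the functions $\{f_t/(1-f_t)\}^{1/2}$ and $\{(1-f_t)/f_t\}^{1/2}$ are Lipschitz with constant $CT^{-1/2}$.
\item \textbf{Monotone rule:} each $f_t$ is monotone, $\eps$ is fixed, and, uniformly over sets $I$ of consecutive units,
\begin{equation}\label{eq:sign}
\sum_{t\in I}\|R_t\|^2\le C\sum_{t\in I}\|R_t\|^2\,\I\{R_t(1)R_t(2)\ge0\}+o(T).
\end{equation}
\end{enumerate}
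\end{condition}

Condition~\ref{cond:rule}(i) places no restriction on the outcomes. For $\gamma_t=O(T^{-1/2})$, it holds for EXP3 and Thompson sampling with fixed $\eps$, and for Tsallis-INF even when $\eps\to0$. Condition~\ref{cond:rule}(ii) covers all rules in Examples~\ref{ex:greedy}--\ref{ex:ftrl} with arbitrary learning rates. The role of \eqref{eq:sign} is to prevent the rule from switching off the variance in \eqref{eq:g} over a long stretch. It holds automatically for outcomes in $[0,1]$ when $\hat m_t\equiv0$ or $\hat m_t\equiv1$.

\begin{theorem}\label{thm:main}
Under Definition~\ref{def:score} and Conditions~\ref{cond:basic}--\ref{cond:rule}, for all $x>0$ and $c>0$,
\[
\limsup_{T\to\infty}\pr(W\ge x,\ \eps\hat V\ge c)\le2\bar\Phi(x).
\]
The same bound holds for $-W$.
\end{theorem}

The variance is at most of order $1/\eps$, and the event $\eps\hat V\ge c$ says that its estimate is of this order. For fixed $\eps$, this only excludes a vanishing variance estimate. Because the theorem applies to every sequence of populations and designs, it is uniform over any class that satisfies the conditions uniformly. In particular, no gap between the arms is needed.

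The idea of the proof is to follow the estimation error on the clock of its accumulated variance, on which it resembles a random walk. To make $W$ large, a design must halt the paths that rose quickly and let the others continue. A score-driven design has the opposite tendency. Removing a detour from a path can only help the path to be completed before the experiment ends, so slow paths are halted first. The most such a design can do is halt every path at one level, which yields the first-passage probability $2\bar\Phi(x)$.

\subsection{Confidence intervals}
Theorem~\ref{thm:main} gives a valid interval with no tuning parameter.

\begin{theorem}\label{thm:ci}
Under Definition~\ref{def:score} and Conditions~\ref{cond:basic}--\ref{cond:rule}, if $(\eps\hat V)^{-1}=O_\pr(1)$, then
\[
\liminf_{T\to\infty}\pr\left\{|\hat\tau-\tau|\le z_{1-\alpha/4}(\hat V/T)^{1/2}\right\}\ge1-\alpha\qquad\text{for all }\alpha\in(0,1).
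\]
\end{theorem}

Equivalently, twice the usual Wald $p$-value is asymptotically valid. Table~\ref{tb} lists the critical values.

\begin{table}[ht]
\centering
\caption{\label{tb}Critical values for two-sided intervals.}
\medskip
\begin{tabular}{llccc}\hline
Setting & Formula & 90\% & 95\% & 99\%\\\hline
Variance convergence & $z_{1-\alpha/2}$ & 1.645 & 1.960 & 2.576\\
Score-driven (Theorem~\ref{thm:ci}) & $z_{1-\alpha/4}$ & 1.960 & 2.241 & 2.807\\
Stratified score-driven (Theorem~\ref{thm:strata}) & $\sqrt{2\log(2/\alpha)}$ & 2.448 & 2.716 & 3.255\\\hline
\end{tabular}
\end{table}

\subsection{Sharpness}
The worst case in Theorem~\ref{thm:main} is approached by the simplest bandit algorithm.

\begin{theorem}\label{thm:sharp}
Fix $x>0$. For each $\eps\in(0,1/2)$ there are populations with outcomes in $\{-1,0,1\}$ on which the fully sequential $\eps$-greedy rule with the IPW estimator meets the assumptions of Theorem~\ref{thm:ci}, and
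\[
\lim_{\eps\to0}\ \liminf_{T\to\infty}\pr(W\ge x)=2\bar\Phi(x).
\]
\end{theorem}

Thus the uncorrected one-sided 5\% test has worst-case asymptotic size exactly 10\%. Proposition~\ref{prop:bit}, a version of the classical optional stopping phenomenon, shows that Definition~\ref{def:score} cannot simply be dropped.

\begin{proposition}\label{prop:bit}
Fix $x>0$ and $\gamma>0$. There are bounded outcomes and a design, with $e_t$ bounded away from 0 and 1, such that $\hat V^{-1}=O_\pr(1)$ and $\liminf_{T\to\infty}\pr(W\ge x)\ge1-\gamma$. The design stores only the score and one bit, which records whether the score has ever crossed a boundary.
\end{proposition}

The design in Proposition~\ref{prop:bit} makes an irreversible decision, as an arm-elimination rule does. A score-driven design reverses its decision whenever the score returns.

\section{Extension to stratified adaptive designs}\label{sec:strata}
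Let $G_t\in\{1,\ldots,J\}$ be the stratum of unit $t$, determined by its covariates and arrival time, with $J$ fixed. Strata may be covariate cells, study sites, or phases after which the algorithm restarts. Let $D_t^{(j)}=\sum_{s\le t}\I(G_s=j)\hat\tau_s$.

\begin{definition}[Stratified score-driven randomization]\label{def:strata}
If $G_t=j$, then $e_t=f_t(D^{(j)}_{\ell_t})$ with $f_t$ and $\ell_t$ as in Definition~\ref{def:score}, and $\hat m_t$ uses assignments and outcomes from stratum $j$ only.
\end{definition}

The quantities $\tau$, $\hat\tau$, $\hat V$, and $W$ still refer to the whole population.

\begin{theorem}\label{thm:strata}
Suppose that Definition~\ref{def:strata} and Conditions~\ref{cond:basic}--\ref{cond:rule} hold, with \eqref{eq:sign} read within each stratum. For all $x>0$ and $c>0$,
\[
\limsup_{T\to\infty}\pr(W\ge x,\ \eps\hat V\ge c)\le e^{-x^2/2},
\]
and the same bound holds for $-W$. If $(\eps\hat V)^{-1}=O_\pr(1)$, the interval $\hat\tau\pm\{2\log(2/\alpha)\hat V/T\}^{1/2}$ has asymptotic coverage at least $1-\alpha$.
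\end{theorem}

Each stratum may have a different random variance, correlated with its own error. The bound is nevertheless free of $J$.

\section{Discussion}\label{sec:discussion}
For two-arm score-driven designs, variance convergence can be dropped at the cost of doubling the $p$-value, and no smaller factor is valid for one-sided tests. The estimand, the estimator, and the algorithm all stay as they are.

The results have three limits. The design must be driven by the same AIPW sum that is used in the analysis, so rules based on unweighted sample means are not covered. We do not know whether the bound in Theorem~\ref{thm:strata} can be lowered to $2\bar\Phi(x)$. Finally, with three or more arms, Theorem~\ref{thm:mart} in the Supplementary Material applies to a contrast only if its conditional variance is governed by its own running sum. Whether EXP3 with more arms admits a universal critical value remains open.

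\newpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{theorem}{0}\setcounter{condition}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetheorem}{S\arabic{theorem}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\thecondition}{S\arabic{condition}}
\begin{center}\bf\Large Supplementary Material\end{center}

Section~\ref{sec:S1} states the martingale inequalities behind the main results. Section~\ref{sec:S2} proves them. Section~\ref{sec:S3} derives the results of Sections~\ref{sec:main}--\ref{sec:strata}.

\section{A reflection principle for martingale arrays}\label{sec:S1}
For each $T$, let $(\eta_t,\mf_t)_{t\le T}$ be martingale differences. Put $M_t=\sum_{s\le t}\eta_s$ and $U_T=\sumt\E(\eta_t^2\mid\mf_{t-1})$.

\begin{condition}\label{cond:mart}
We have $\max_t|\eta_t|\le b_T$ for constants $b_T\to0$. There are nonrandom functions $a_t:\R\to[0,C]$ and indices $0\le\ell_t<t$, with $\max_t(t-\ell_t)=o(T)$, such that
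\begin{equation}\label{eq:local}
\sumt\E\left|\E(\eta_t^2\mid\mf_{t-1})-T^{-1}a_t(M_{\ell_t})\right|\to0 .
\end{equation}
In addition, one of the following holds:
\begin{enumerate}[(i)]
\item each $\sqrt{a_t}$ is Lipschitz with constant $C$;
\item each $a_t$ has total variation at most $C\sup a_t$, and $\sum_{t\in I}\sup a_t\le C\sum_{t\in I}\inf a_t+o(T)$ uniformly over sets $I$ of consecutive indices.
\end{enumerate}
\end{condition}

This condition is preserved when $\eta_t$ is replaced by $-\eta_t$. It makes $(M_T,U_T)$ tight, since $\E M_T^2=\E U_T\le C+o(1)$.

\begin{theorem}\label{thm:mart}
Let $x>0$.
\begin{enumerate}[(i)]
\item Under Condition~\ref{cond:mart}, every subsequential limit in distribution $(M,U)$ of $(M_T,U_T)$ satisfies $\pr(M>0,\ M\ge x\sqrt U)\le2\bar\Phi(x)$.
\item For $J$ independent arrays that each satisfy Condition~\ref{cond:mart}, every subsequential limit $(M,U)$ of $\sum_{j=1}^J(M_T^{(j)},U_T^{(j)})$ satisfies $\pr(M>0,\ M\ge x\sqrt U)\le e^{-x^2/2}$.
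\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:mart}}\label{sec:S2}
We first prove both inequalities for lazy random walks, and then transfer them to general arrays.

A \emph{lazy walk} is specified by functions $p_t:\mathbb Z\to[0,1/2]$ for $t\le T$. It starts at 0. If it is at site $j$ at time $t$, it takes a symmetric $\pm1$ step with probability $p_t(j)$ and otherwise stays. We construct it from a simple random walk $(S_k)_{k\ge0}$ and independent uniform variables $\omega_1,\ldots,\omega_T$. Call site $j$ \emph{open} at time $t$ if $\omega_t\le p_t(j)$. The walker visits $S_0,S_1,\ldots$ in order, and advances at each time at which its current site is open. Let $\kappa$ be the total number of steps, so that the final position is $S_\kappa$. The walker always uses the earliest opportunity, and hence
\begin{equation}\label{eq:embed}
\kappa>k\iff\text{there are }t_0<\cdots<t_k\le T\text{ such that }S_i\text{ is open at time }t_i\text{ for all }i\le k .
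\end{equation}
Write $\bar S_k=\max_{i\le k}S_i$.

\subsection{Lemmas on lattice paths}
To \emph{insert a valley} in a path is to replace one visit to a site $j$ by the three visits $j,j-1,j$. For $r\ge1$, let $\mathcal P(r,i)$ be the set of $\pm1$ paths from 0 that have $i$ down-steps and first reach $r$ at their last step. By the ballot theorem, its size is
\[
F(r,i)=\frac r{r+2i}\binom{r+2i}{i}.
\]
These paths encode plane forests. Lemma~\ref{lem:grow} is a forest version of the tree-growth coupling of \citet{luczak}, and we prove it by their strategy of recursive splitting.

\begin{lemma}\label{lem:grow}
Uniform elements of $\mathcal P(r,i)$ and $\mathcal P(r,i+1)$ can be coupled so that the second arises from the first by inserting a valley at a visit other than the last.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:grow}]
We use induction on the length $r+2i$. For $(r,i)=(1,0)$, the two paths are $(0,1)$ and $(0,-1,0,1)$. For $r=1$ and $i\ge1$, both paths begin with a down-step, and the remainders are uniform on $\mathcal P(2,i-1)$ and $\mathcal P(2,i)$ up to translation. The induction hypothesis applies.

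Let $r\ge2$. Cut each path at its first visit to 1, giving first-passage pieces of heights 1 and $r-1$. Given their numbers of down-steps, the pieces are independent and uniform. We claim that the number of down-steps in either piece is stochastically larger under $\mathcal P(r,i+1)$ than under $\mathcal P(r,i)$.

Fix one piece, and let $b<r$ be the height of the other. The fixed piece has $j$ down-steps with probability $P_i(j)=F(r-b,j)F(b,i-j)/F(r,i)$. For $j\le i$,
\[
\frac{P_{i+1}(j)}{P_i(j)}=\frac{\Lambda(b,i-j)}{\Lambda(r,i)},\qquad
\Lambda(b,l)=\frac{F(b,l+1)}{F(b,l)}=\frac{(b+2l)(b+2l+1)}{(l+1)(b+l+1)}.
\]
This ratio exceeds one exactly when $Q(i-j)>0$, where
\[
Q(l)=(b+2l)(b+2l+1)-\Lambda(r,i)(l+1)(b+l+1).
\]
We have $Q(-1)=(b-2)(b-1)\ge0$. We also have $Q(i)<0$, because
\[
\partial_b\log\Lambda(b,i)=\frac1{b+2i}+\frac1{b+2i+1}-\frac1{b+i+1}>0 .
\]
If $Q(l_1)\le0<Q(l_2)$ for some $0\le l_1<l_2<i$, the third divided difference of $Q$ at $-1,l_1,l_2,i$ would be negative. This is impossible, since $Q$ has degree at most two. Together with $P_{i+1}(i+1)>0=P_i(i+1)$, it follows that $\{j:P_{i+1}(j)>P_i(j)\}$ is an upper segment of $\{0,\ldots,i+1\}$. This proves the claim.

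Let $j$ and $j'$ count the down-steps in the first piece of the shorter and the longer path. Applied to both pieces, the claim gives $j\le j'\le j+1$ in stochastic order. Under the quantile coupling, both inequalities hold almost surely. Exactly one piece then gains a down-step. Couple that piece by the induction hypothesis, and take the other to be the same in both paths.
\end{proof}

\begin{lemma}\label{lem:mono}
For a lazy walk, let $\rho(m,y,k)=\pr(\kappa>k\mid\bar S_k=m,S_k=y)$, where $m\ge\max(y,0)$ and $k\in\{2m-y,2m-y+2,\ldots\}$. Then $\rho(m,y,k+2)\le\rho(m,y,k)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:mono}]
Take a path of length $k$ with maximum $m$ and endpoint $y$, and cut it at its first visit to $m$. Reverse the second piece in time, so that it runs from $y$ to $m$ without exceeding $m$. Translate it to start at $m$, attach it to the first piece, and add an up-step. This defines a bijection onto the paths of length $k+1$ that first reach $2m-y+1$ at their last step. The inverse map also cuts at the first visit to $m$.

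Valleys are preserved by translation and time reversal. By Lemma~\ref{lem:grow}, the conditional laws of $(S_0,\ldots,S_k)$ and $(S_0,\ldots,S_{k+2})$ in the statement can therefore be coupled so that the longer path is the shorter one with a valley inserted. The shorter path is then a subsequence of the longer. Use the same $\omega_1,\ldots,\omega_T$ for both. If the longer path satisfies the criterion in \eqref{eq:embed}, so does the shorter.
\end{proof}

\subsection{Lemmas on lazy walks}
\begin{lemma}\label{lem:reflect}
Consider lazy walks indexed by $n\to\infty$, with $T\le Cn^2$. If $(S_\kappa/n,\kappa/n^2)$ converges in distribution to $(M,U)$, then $\pr(M>0,\ M\ge x\sqrt U)\le2\bar\Phi(x)$ for all $x>0$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:reflect}]
\emph{Step 1: a test function.} Let $\psi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, with compact support. For $m>0$, $y\le m$, and $v\ge0$, put
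\[
r=2m-y,\qquad h(m,y,v)=\psi\left(\frac{vr^2}{m^4}\right),\qquad q(r,v)=\frac{2r}{\sqrt{2\pi v^3}}\,e^{-r^2/(2v)},
\]
with $q(r,0)=0$. Here $q$ is the joint density of the maximum and the value of Brownian motion at time $v$, and $r/m^2$ is one of the local martingales of \citet{azema}. Let $\ml=\partial_v+\frac12\partial_y^2$. We use three facts:
\begin{gather}
h(m,y,v)\ge\psi(v/y^2)\quad\text{for }y>0,\label{eq:f1}\\
\partial_mh=0\quad\text{at }y=m,\label{eq:f2}\\
\int_0^vq(r,s)\,\ml h(m,y,s)\,ds=\frac{2v^2}{m^4}\,q(r,v)\,\psi'\left(\frac{vr^2}{m^4}\right)\le0.\label{eq:f3}
\end{gather}
The first follows from $y(2m-y)\le m^2$. The second follows from $\partial_m(r/m^2)=2(m-r)/m^3$. For the third, differentiation gives
\[
\ml h=m^{-4}\left\{(r^2+v)\psi'+2v^2r^2m^{-4}\psi''\right\},\qquad \partial_v(2v^2q)=(r^2+v)q,
\]
so that $q\,\ml h=m^{-4}\partial_v(2v^2q\psi')$.

\emph{Step 2: expansion along the walk.} Fix $\delta>0$, and let $k_0$ be the first time at which $S_k=\lceil\delta n\rceil$. For $k\ge k_0$, let $h_k$ and $\ml h_k$ denote the values of $h$ and $\ml h$ at $(\bar S_k/n,S_k/n,k/n^2)$. Then
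\begin{equation}\label{eq:dynkin}
\E\{h_\kappa\I(\kappa\ge k_0)\}\le\E h_{k_0}+\sum_{k<T}\E\{\I(k_0\le k<\kappa)(h_{k+1}-h_k)\}.
\end{equation}
Since $h_{k_0}=\psi(k_0/\lceil\delta n\rceil^2)$, we have $\E h_{k_0}\to\E\psi(\sigma_1)$, where $\sigma_1$ is the time at which standard Brownian motion first reaches 1.

By \eqref{eq:embed}, the event $\{k_0\le k<\kappa\}$ is determined by the $\omega_t$ and $S_0,\ldots,S_k$. Given these variables, a Taylor expansion shows that $h_{k+1}-h_k$ has mean
\[
n^{-2}\ml h_k+O(n^{-3})+O(n^{-2})\I(S_k=\bar S_k).
\]
When $S_k=\bar S_k$, the term of order $n^{-1}$ equals $\partial_mh/(2n)$ and vanishes by \eqref{eq:f2}. For $m\ge\delta$ and bounded $v$, the derivatives of $h$ are bounded by polynomials in $r$. The implied constants are thus polynomials in $\max_{k\le T}|S_k|/n$, which has bounded moments of all orders. Also, $\pr(S_k=\bar S_k)=O(k^{-1/2})$. By the Cauchy--Schwarz inequality, the remainders contribute $o(1)$ to \eqref{eq:dynkin}. The sum in \eqref{eq:dynkin} is therefore $o(1)$ plus
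\begin{equation}\label{eq:sum}
\sum_{m\ge\delta,\ y\le m}\ \sum_{k<T}\rho(nm,ny,k)\,c_k(m,y),
\end{equation}
where $c_k(m,y)=n^{-2}\pr(\bar S_k=nm,S_k=ny)\,\ml h(m,y,k/n^2)$. Here $m$ and $y$ run over $n^{-1}\mathbb Z$, and $k$ runs over $\{nr,nr+2,\ldots\}$.

\emph{Step 3: summation by parts.} By the same moment bounds, the terms of \eqref{eq:sum} with $r>K$ have a total that tends to zero as $K\to\infty$, uniformly in $n$. Fix $K$. The reflection principle for the simple random walk and the local limit theorem give
\[
\pr(\bar S_k=nm,S_k=ny)=\frac{2(nr+1)}{k+1}\pr(S_{k+1}=nr+1)=2n^{-2}\{q(r,k/n^2)+o(1)\},
\]
uniformly over $\delta\le r\le K$ and $k<T$. For small $k/n^2$, uniformity follows from the standard bound $\pr(S_k=j)\le C'k^{-1/2}e^{-j^2/(4k)}$. Consecutive values of $k/n^2$ differ by $2n^{-2}$, so Riemann approximation and \eqref{eq:f3} yield
\[
\sum_{k\le k'}c_k(m,y)=n^{-2}\left\{\int_0^{k'/n^2}q(r,s)\,\ml h(m,y,s)\,ds+o(1)\right\}\le o(n^{-2}),
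\]
uniformly in $k'<T$ and $(m,y)$. By Lemma~\ref{lem:mono}, the weights $\rho$ are nonincreasing in $k$, and they lie in $[0,1]$. The inner sum in \eqref{eq:sum} is then a combination of these partial sums with nonnegative coefficients of total at most one. It is therefore at most $o(n^{-2})$. There are $O(n^2)$ pairs $(m,y)$ with $r\le K$, so the upper limit of \eqref{eq:sum} is at most zero.

\emph{Step 4: conclusion.} If $S_\kappa>\delta n$, then $\kappa\ge k_0$, and $h_\kappa\ge\psi(\kappa/S_\kappa^2)$ by \eqref{eq:f1}. By \eqref{eq:dynkin} and lower semicontinuity,
\[
\E\{\psi(U/M^2)\I(M>\delta)\}\le\E\psi(\sigma_1).
\]
Let $\delta\to0$, and then let $\psi$ decrease to the indicator of $[0,x^{-2}]$. The right-hand side tends to $\pr(\sigma_1\le x^{-2})=2\bar\Phi(x)$.
\end{proof}

\begin{lemma}\label{lem:tilt}
For $J$ independent lazy walks, let $S$ be the sum of the final positions and $\kappa$ the total number of steps. Then $\pr(S>0,\ S\ge x\sqrt\kappa)\le e^{-x^2/2}$ for all $x>0$.
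\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:tilt}]
Under $\pr_\theta$, keep the functions $p_t$, but let each step go up with probability $w_\theta=e^\theta/(2\cosh\theta)$. Then
\[
d\pr_\theta/d\pr=e^{\theta S}(\cosh\theta)^{-\kappa}\ge e^{\theta S-\theta^2\kappa/2}.
\]
The sum $S$ is stochastically nondecreasing in $\theta$. To see this, use one uniform variable $\omega$ for each walk and time, common to all $\theta$. From site $j$, move up if $\omega>1-p_t(j)w_\theta$ and down if $\omega\le p_t(j)(1-w_\theta)$. Because $p_t\le1/2$, two copies never move in opposite directions at the same time. From a common site, the copy with larger $\theta$ ends at least as high. The order is thus preserved.

For integers $k\ge1$, let $\theta_k=x^2/k$. On the event $\{S=k,\ \kappa\le k^2/x^2\}$, we have $d\pr_{\theta_k}/d\pr\ge e^{x^2/2}$. Since $\theta_{k+1}<\theta_k$,
\begin{align*}
e^{x^2/2}\,\pr(S>0,\ S\ge x\sqrt\kappa)&\le\sum_{k\ge1}\pr_{\theta_k}(S=k)\\
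&\le\sum_{k\ge1}\left\{\pr_{\theta_k}(S\ge k)-\pr_{\theta_{k+1}}(S\ge k+1)\right\}\le1.\qedhere
\end{align*}
\end{proof}

\subsection{A lemma on diffusion approximation}
\citet{fan} and \citet{kuang} derived diffusion limits for bandits with identically distributed rewards. We need a version in which the coefficients vary arbitrarily in time and may be discontinuous in space.

Given the functions $a_t$, put $d_t=\sup a_t+1/T$ and $u_t=T^{-1}\sum_{s\le t}d_s$. Define $\beta_T(u,y)=a_t(y)/d_t$ for $u\in[u_{t-1},u_t)$, and $\beta_T(u,y)=0$ for $u\ge u_T$. Since $0\le\beta_T\le1$ and $u_T$ is bounded, every subsequence has a further subsequence along which
\begin{equation}\label{eq:weak}
u_T\to u^*\quad\text{and}\quad\beta_T\to\beta\text{ in the weak-$*$ topology of }L^\infty([0,u^*]\times\R).
\end{equation}

\begin{lemma}\label{lem:inv}
Under Condition~\ref{cond:mart} and \eqref{eq:weak}, $(M_T,U_T)$ converges in distribution to $(N(u^*),\langle N\rangle(u^*))$. Here $N$ is the continuous martingale, unique in law, with
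\begin{equation}\label{eq:mp}
N(0)=0,\qquad\langle N\rangle(u)=\int_0^u\beta(s,N(s))\,ds,
\end{equation}
for the version of $\beta$ specified in the proof. In particular, the limit depends on the array only through the functions $a_t$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:inv}]
If $u^*=0$, then $\E U_T\to0$ and the claim is trivial. Assume $u^*>0$.

\emph{Uniqueness.} Under Condition~\ref{cond:mart}(i), we may not have a uniform Lipschitz bound for $a_t/d_t$ when $\sup a_t$ is small. In that case we therefore take $d_t=C$ in the definitions of $u_t$ and $\beta_T$, both here and in \eqref{eq:weak}. Then $|\partial_y\beta_T|\le C'(\lambda\beta_T+\lambda^{-1})$ almost everywhere, for every $\lambda>0$. These linear inequalities pass to the weak limit, so $\beta$ has a version whose square root is Lipschitz in $y$, uniformly in time. It\^o's uniqueness theorem applies to \eqref{eq:mp}.

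Under Condition~\ref{cond:mart}(ii), for $u<u'\le u^*$,
\begin{equation}\label{eq:ell}
\int_u^{u'}\inf_y\beta_T(s,y)\,ds\ge(u'-u)/C-o(1).
\end{equation}
This bound and the bound on total variation pass to the limit. Thus $\beta$ has a version with values in $[1/C,1]$ and total variation at most $C$ in $y$ at each time. In one dimension, the martingale problem for $\frac12\beta(u,y)\partial_y^2$ is well posed whenever $\beta$ is measurable, bounded, and bounded away from zero \citep[Exercise~7.3.3]{stroock}.

\emph{Tightness.} For $u\in[u_{t-1},u_t)$, let $N_T(u)=M_{t-1}$ and $\tilde N_T(u)=M_{\ell_t}$. For $u\ge u_T$, set both equal to $M_T$. By \eqref{eq:local}, the predictable variation of $N_T$ equals
\[
\int_0^u\beta_T(s,\tilde N_T(s))\,ds+\op,\qquad\text{uniformly in }u .
\]
The integral is 1-Lipschitz in $u$, and the jumps of $N_T$ are at most $b_T$. By standard martingale limit theory \citep[Chapters~VI and~IX]{jacod}, $N_T$ and this integral are jointly tight, and every limit has the form $(N,\langle N\rangle)$ for a continuous martingale $N$. The lags vanish uniformly on the $u$ scale, so $\tilde N_T$ converges jointly to the same $N$. It remains to verify \eqref{eq:mp}.

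\emph{Identification.} Let a superscript $\delta$ denote the average over $[y-\delta,y+\delta]$ in the space variable. For fixed $\delta$, the functions $\beta_T^\delta$ are uniformly Lipschitz in $y$, and $\int_0^u\beta_T^\delta(s,y)ds\to\int_0^u\beta^\delta(s,y)ds$ for all $u\le u^*$ and $y$. Approximating the continuous path $N$ by step functions shows that
\[
\int_0^u\beta_T^\delta(s,\tilde N_T(s))\,ds\quad\text{converges, jointly with }N_T,\text{ to}\quad\int_0^u\beta^\delta(s,N(s))\,ds .
\]
It now suffices to show that
\begin{equation}\label{eq:moll}
\limsup_{T\to\infty}\E\int_0^{u^*}|\beta_T-\beta_T^\delta|(s,\tilde N_T(s))\,ds+\E\int_0^{u^*}|\beta-\beta^\delta|(s,N(s))\,ds
\end{equation}
tends to zero with $\delta$. Under Condition~\ref{cond:mart}(i), both integrands are $O(\delta)$.

Under Condition~\ref{cond:mart}(ii), let $\varphi:\R\to[0,1]$ have total variation at most $C$, and let $o_k$ be its oscillation on $[(k-1)\delta,(k+2)\delta]$. Then $\sum_ko_k^2\le3C$. For any random variable $\zeta$ with independent copy $\zeta'$, the Cauchy--Schwarz inequality gives
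\[
\E|\varphi-\varphi^\delta|(\zeta)\le\sum_ko_k\,\pr\{k\delta\le\zeta<(k+1)\delta\}\le\{3C\,\pr(|\zeta-\zeta'|\le\delta)\}^{1/2}.
\]
By the portmanteau theorem and Fatou's lemma, \eqref{eq:moll} is at most
\[
C'\left[\int_0^{u^*}\pr\{|N(s)-N'(s)|\le\delta\}\,ds\right]^{1/2},
\]
where $N'$ is an independent copy of $N$. By \eqref{eq:ell}, $d\langle N-N'\rangle\ge(2/C)\,ds$. By Tanaka's formula, the expected local time of $N-N'$ at any level is at most $\E|N(u^*)-N'(u^*)|$. The occupation formula now shows that the last integral is $O(\delta)$.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[\bf Proof of Theorem~\ref{thm:mart}]
Let $n=\lfloor\{T/(2C)\}^{1/2}\rfloor$, and consider the lazy walk with $p_t(j)=n^2a_t(j/n)/T\le1/2$. Its position divided by $n$ is a martingale that satisfies Condition~\ref{cond:mart} with the same $a_t$ and with $\ell_t=t-1$. The predictable variation of this martingale differs from $\kappa/n^2$ by a mean-zero variable with variance at most $T/n^4\to0$. Pass to a further subsequence on which \eqref{eq:weak} holds. By Lemma~\ref{lem:inv}, $(S_\kappa/n,\kappa/n^2)$ has the same limit as $(M_T,U_T)$. Lemma~\ref{lem:reflect} gives (i).

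For (ii), use independent lazy walks for the $J$ arrays, with a common $n$. By independence, $(S/n,\kappa/n^2)$ in Lemma~\ref{lem:tilt} converges to $(M,U)$. The portmanteau theorem gives $\pr(M>x'\sqrt U)\le e^{-x'^2/2}$ for every $x'>0$. For $x'<x$, this event contains $\{M>0,\ M\ge x\sqrt U\}$. Let $x'$ increase to $x$.
\end{proof}

\section{Proofs of the results in Sections~\ref{sec:main}--\ref{sec:strata}}\label{sec:S3}
Let $\mf_t=\sigma(Z_1,\ldots,Z_t)$ and $\eta_t=(\eps/T)^{1/2}(\hat\tau_t-\tau_t)$, so that $W=M_T/(\eps\hat V)^{1/2}$. By \eqref{eq:error}--\eqref{eq:g}, the $\eta_t$ are martingale differences with $|\eta_t|\le C(T\eps)^{-1/2}\to0$ and $U_T\le C$.

Either version of $\hat V$ is the sample variance of $\hat\tau_t-\tau_t+\mu_t$, where $\mu_t=\tau_t$ or $\mu_t=A_t(2)-A_t(1)$ is bounded and predictable. Put $\nu_t=(\eps/T)^{1/2}\mu_t$, with mean $\bar\nu$. Then
\[
\frac{T-1}{T}\eps\hat V=\sumt\eta_t^2-\frac{M_T^2}{T}+2\sumt\eta_t\nu_t-2M_T\bar\nu+\sumt(\nu_t-\bar\nu)^2 .
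\]
The martingale sums $\sumt\eta_t^2-U_T$ and $\sumt\eta_t\nu_t$ have variances tending to zero. Also, $M_T=O_\pr(1)$ and $\bar\nu=O(T^{-1/2})$. Writing $s_\mu^2$ for the sample variance of the $\mu_t$, we obtain
\begin{equation}\label{eq:vhat}
\eps\hat V=U_T+\eps s_\mu^2+\op .
\end{equation}
This calculation does not use Definition~\ref{def:score}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We have $D_t=\sum_{s\le t}\tau_s+(T/\eps)^{1/2}M_t$, and the first term is nonrandom. Define
\begin{equation}\label{eq:a}
a_t(y)=\eps\,g\Big(f_t\Big(\sum_{s\le\ell_t}\tau_s+(T/\eps)^{1/2}y\Big),\,R_t\Big)^2 .
\end{equation}
The identity
\begin{equation}\label{eq:g2}
g(e,A)^2=\frac{A(2)^2}{e}+\frac{A(1)^2}{1-e}-\{A(2)-A(1)\}^2
\end{equation}
shows that $a_t\le\|R_t\|^2$ and that $\eps|g(e_t,A_t)^2-g(e_t,R_t)^2|\le C\sum_z|\hat m_t(z)-m_t^*(z)|$. Condition~\ref{cond:basic}(iii) then gives \eqref{eq:local}.

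Under Condition~\ref{cond:rule}(i), \eqref{eq:g} shows that $\sqrt{a_t}$ is Lipschitz with constant of order $\eps^{1/2}T^{-1/2}(T/\eps)^{1/2}=1$. This is Condition~\ref{cond:mart}(i).

Under Condition~\ref{cond:rule}(ii), \eqref{eq:g2} shows that $a_t$ is a nonnegative convex function of a monotone function. Its total variation is thus at most $2\sup a_t$. If $R_t(1)R_t(2)\ge0$, then \eqref{eq:g} gives $\inf a_t\ge\eps^2\|R_t\|^2$. Hence \eqref{eq:sign} implies Condition~\ref{cond:mart}(ii).

Take a subsequence along which the probability in the theorem tends to its upper limit and $(M_T,U_T)$ converges to some $(M,U)$. By \eqref{eq:vhat}, the event in the theorem implies $M_T\ge x\{\max(c,U_T-\op)\}^{1/2}$. By the portmanteau theorem and Theorem~\ref{thm:mart}(i), the upper limit is at most
\[
\pr\left[M\ge x\{\max(c,U)\}^{1/2}\right]\le2\bar\Phi(x).
\]
For $-W$, apply the same argument to $-\eta_t$.
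\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ci}]
Apply Theorem~\ref{thm:main} to both tails with $x=z_{1-\alpha/4}$. The limiting noncoverage is at most $\alpha+\limsup_T\pr(\eps\hat V<c)$. Let $c\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
Set $Y_t(1)=0$. Set $Y_t(2)=-1$ for $t\le x(T/\eps)^{1/2}$ and $Y_t(2)=(-1)^t$ afterwards. Conditions~\ref{cond:basic} and~\ref{cond:rule}(ii) hold. Since $s_\mu^2\to1$, \eqref{eq:vhat} gives $\eps\hat V=U_T+\eps+\op$.

Apart from the first $o(T)$ units, the function $a_t(y)$ in \eqref{eq:a} equals $1-\eps$ below a threshold $x+o(1)$ and $\eps^2/(1-\eps)$ above it. Thus \eqref{eq:weak} holds with
\[
u^*=1-\eps,\qquad\beta(u,y)=\I(y<x)+\lambda^2\I(y\ge x),\qquad\lambda=\eps/(1-\eps).
\]
By Lemma~\ref{lem:inv}, $W$ converges in distribution to $N(u^*)/\{\langle N\rangle(u^*)+\eps\}^{1/2}$.

The process $N$ agrees with a standard Brownian motion $B$ until the time $\sigma_x$ at which $B$ first reaches $x$. Let $\Delta=N(u^*)-N(\sigma_x\wedge u^*)$. Its positive part is $\Delta_+=\{N(u^*)-x\}_+$, and It\^o's formula for $(y-x)_+^2$ gives $\E\Delta_+^2\le\lambda^2$. Since $\E\Delta=0$, we have $\E|\Delta|\le2\lambda$. The weak-type inequality for the square function \citep{burkholder} gives
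\[
\pr\{\langle N\rangle(u^*)-\langle N\rangle(\sigma_x\wedge u^*)>\delta^2\}\le3\E|\Delta|/\delta\qquad\text{for all }\delta>0 .
\]
As $\eps\to0$, the limit law of $W$ therefore converges to that of $B(\sigma_x\wedge1)/(\sigma_x\wedge1)^{1/2}$. This variable exceeds $x$ on the event $\{\sigma_x<1\}$, which has probability $2\bar\Phi(x)$. This proves the lower bound, and Theorem~\ref{thm:main} gives the matching upper bound.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:bit}]
Take $Y_t(1)=0$, $Y_t(2)=1$, and the IPW estimator. Choose $L\ge3x$ with $4/L^2\le\gamma/2$. By the law of the iterated logarithm at zero, there is $\delta\in(0,1)$ such that Brownian motion exceeds $L\sqrt u$ at some $u\in[\delta,1]$ with probability at least $1-\gamma/2$.

Let $\sigma$ be the first $t\ge\delta T$ with $D_t-t\ge L\sqrt t$. Use $e_t=1/2$ for $t\le\sigma$ and $e_t=1/(1+\delta)$ afterwards. Up to time $\sigma$, $D_t-t$ is a simple random walk, so Donsker's theorem gives $\liminf_T\pr(\sigma\le T)\ge1-\gamma/2$.

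After time $\sigma$, each increment has variance $\delta$, so their total variance is at most $\delta T\le\sigma$. Given $\mf_\sigma$ and $\sigma\le T$, Chebyshev's inequality yields $D_T-T\ge L\sqrt\sigma/2$ with probability at least $1-4/L^2$. By \eqref{eq:vhat}, $\hat V\ge\delta+\op$, and $T\hat V\le2\sigma\{1+\op\}$ on $\{\sigma\le T\}$. Since $2\sqrt2<3$, we obtain $\liminf_T\pr(W\ge L/3)\ge1-\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:strata}]
Let $\eta_t^{(j)}=\eta_t\I(G_t=j)$. Under Definition~\ref{def:strata}, the assignments in different strata are independent, and $\eta^{(j)}$ depends only on those in stratum $j$. The $J$ arrays are therefore independent.

For $G_t=j$, define $a_t^{(j)}$ by \eqref{eq:a}, with the sum of the $\tau_s$ restricted to stratum $j$. For other $t$, set $a_t^{(j)}=0$. As in the proof of Theorem~\ref{thm:main}, each array satisfies Condition~\ref{cond:mart}. Moreover, $(M_T,U_T)=\sum_j(M_T^{(j)},U_T^{(j)})$. The last paragraph of that proof, with Theorem~\ref{thm:mart}(ii) in place of Theorem~\ref{thm:mart}(i), gives the tail bounds. Taking $x=\{2\log(2/\alpha)\}^{1/2}$ and letting $c\to0$ gives the coverage statement.
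\end{proof}

\end{document}
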